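\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Common basis complexes of non-Euclidean number rings}
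\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mcO$ be a number ring of class number greater than one, or the ring of integers of $\mbQ(\sqrt d)$ for $d\in\{-43,-67,-163\}$.
We show that for infinitely many $n$, the common basis complex of $\mcO^n$ is $(n-3)$-connected but not $(n-2)$-connected.
Hence no weakening of the range in Rognes' connectivity conjecture can go beyond the Solomon--Tits bound for these rings.
This addresses a problem raised by Br\"uck, Miller and Piterman.
Under the generalised Riemann hypothesis, it covers every non-Euclidean number ring but one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The cohomology of $\SL_n(\mcO)$ near its virtual cohomological dimension, for $\mcO$ a number ring, is governed by the Steinberg module \cite{BS}.
This is the top homology of the Tits building, a complex that is $(n-3)$-connected by the Solomon--Tits theorem.
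Taken over all ranks, the Steinberg modules carry a product coming from direct sums.
The resulting object is the \emph{Steinberg monoid} of Miller--Nagpal--Patzt \cite{MNP}.
If it has generators and syzygies only in small ranks, then the high-dimensional cohomology in large rank is determined by what happens in small rank.

There is a simplicial complex that measures to what extent this is the case \cite{MPW}.
It is the \emph{common basis complex}, which Rognes introduced to describe the layers of his rank filtration of algebraic $K$-theory \cite{Rog}.
It contains the Tits building and has the same lower bound $n-3$ on its connectivity.
The first degree beyond this bound records the generators of the Steinberg monoid, and later degrees record relations and higher syzygies.
Rognes conjectured that over Euclidean or local rings, the complex is $(2n-4)$-connected.
This is true over fields \cite{MPW} and open over $\mbZ$.

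\subsection{A problem of Br\"uck--Miller--Piterman}
Br\"uck, Miller and Piterman \cite{BMP} recently disproved Rognes' conjecture for fifteen Euclidean quadratic number rings.
In \cite[Section 1.1]{BMP}, they ask for refinements and replacements of the conjecture.
They also express the hope that a replacement might give a stability framework for number rings that are not Euclidean.
The most direct candidates keep the complex and lower the range, for instance to $(1+\varepsilon)n$ or to $n+c$ for large $n$.
We show that even the weakest statement of this kind is false.

Let $M$ be a finitely generated projective module over a Dedekind domain.
The vertices of $\CB(M)$ are the proper non-zero summands of $M$.
A finite set of vertices is a simplex if there is a decomposition $M=L_1\oplus\dots\oplus L_n$ into summands of rank one such that each of these vertices is a sum of some of the $L_i$.
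Over a principal ideal domain (PID), this is Rognes' complex.
In general, it is the version for projective rather than free modules.
We write $\mcO_d$ for the ring of integers of $\mbQ(\sqrt d)$.

\begin{theorem}\label{thm_main}
Let $\mcO$ be the ring of integers of a number field.
Suppose that $\mcO$ has class number greater than one or is one of $\mcO_{-43}$, $\mcO_{-67}$, $\mcO_{-163}$.
Then for infinitely many $n$, the complex $\CB(\mcO^n)$ is $(n-3)$-connected but not $(n-2)$-connected.
The Steinberg monoid of $\mcO$ is not generated in bounded rank.
\end{theorem}

So the Euclidean hypothesis in Rognes' conjecture is, for number rings, essentially forced by the weakest form of its conclusion:

\begin{corollary}\label{cor_euclid}
Assume the generalised Riemann hypothesis, and let $\mcO\neq\mcO_{-19}$ be the ring of integers of a number field.
The following are equivalent:
\begin{enumerate}
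\item $\mcO$ is Euclidean.
\item The Steinberg monoid of $\mcO$ is generated in bounded rank.
\item $\CB(\mcO^n)$ is $(n-2)$-connected for all large $n$.
\end{enumerate}
\end{corollary}

We are not able to decide the case $\mcO_{-19}$.
Our results also leave open Rognes' conjecture for $\mbZ$, and they do not exclude replacements that concern a different complex.

\subsection{Rings with non-trivial class group}
The homology that we find survives to the coinvariants.
For $M$ of rank $n\geq 2$, put
\[
I(M)=H_0\bigl(\GL(M);\rH_{n-2}(\CB(M);\mbZ)\bigr).
\]
This is the lowest equivariant reduced homology group of $\CB(M)$ that can be non-zero.
For free modules over a PID, it is the first possible entry in the rank $n$ column of Rognes' spectral sequence.

\begin{theorem}\label{thm_class_group}
Let $\mcO$ be a Dedekind domain with class number $h$, where $2\leq h\leq\infty$.
\begin{enumerate}
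\item If $p$ is a prime, $e\geq 0$ and $n=2p^e$, then $I(\mcO^n)\otimes\mbF_p\neq 0$.
\item If $h\geq 3$, then $I(M)\otimes\mbQ\neq 0$ for every projective module $M$ of rank $n\geq 4$.
If in addition $h$ is finite, then as $n\to\infty$,
\[
\dim_\mbQ I(M)\otimes\mbQ\ \geq\ (1+o(1))\,\frac{(h-1)^n}{hn}.
\]
\end{enumerate}
\end{theorem}

\subsection{Principal ideal domains}
For the three remaining rings in Theorem \ref{thm_main}, the failure occurs in every rank.
Let $\rho=1.32\ldots$ be the real root of $t^3=t+1$.

\begin{theorem}\label{thm_pid}
Let $d\in\{-43,-67,-163\}$.
Then $I(\mcO_d^n)\otimes\mbF_2\neq 0$ for all $n\geq 2$.
There is a constant $c>0$ such that its dimension is at least $c\rho^n/n$.
\end{theorem}

\subsubsection*{Relation between the theorems}
Proposition \ref{prop_first_homology} identifies $\rH_{n-2}(\CB(M))$ with the Steinberg module modulo products.
Given this, Theorem \ref{thm_main} follows from Theorems \ref{thm_class_group} and \ref{thm_pid}.
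To prove those, we multiply invariant linear functionals on Steinberg modules by summing over summands.
The functionals that vanish on products are closed under commutators and, in characteristic $p$, under suitable $p$-th powers.
It then remains to exhibit free associative subalgebras.
In Theorem \ref{thm_class_group}, their generators are ideal classes.
In Theorem \ref{thm_pid}, they are a Bianchi cohomology class and one commutator, which is non-zero because $\mcO_d$ has no non-trivial Mennicke symbols.

\subsection{Related work}
Over Euclidean domains, Ash--Rudolph \cite{AR} showed that the Steinberg monoid is generated in rank one.
This fails for non-trivial class group by Church--Farb--Putman \cite{CFP}, and for the non-Euclidean imaginary quadratic PIDs by Miller--Patzt--Wilson--Yasaki \cite{MPWY}.
Neither failure by itself rules out finitely many further generators.

These two articles are the closest predecessors of the present one.
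They bound the top rational cohomology from below: \cite{CFP} by $(h-1)^{n-1}$, using ideal classes, and \cite{MPWY} in even rank for the three PIDs above, using classes from rank two.
Our Lemma \ref{lem_class_words} is a version of the first result, and Lemma \ref{lem_pid_words} is a variant of the second in which a class of rank three is also allowed.
Where those bounds are exponential, comparing them with the polynomial growth of a finitely generated commutative algebra already forces new generators in some unspecified infinite set of ranks.
That comparison does not locate the ranks, and it gives nothing for $h=2$ or $d=-43$.

The compatibility between sums over summands and direct sums in Lemma \ref{lem_shuffle} is the degree zero part of the Hopf algebra structures of Ash--Miller--Patzt \cite{AMP} and Brown--Chan--Galatius--Payne \cite{BCGP}.
The comparison of $\CB(M)$ with partial decompositions is due to Br\"uck--Piterman--Welker \cite{BPW}, and its relation to the Steinberg monoid over a PID to Miller--Patzt--Wilson \cite{MPW}.
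We prove the special cases that we use, since we need them over Dedekind domains.

\section{Decompositions and Steinberg modules}

\subsection{Posets}
We identify a poset with its order complex.
The empty poset is $(-2)$-connected and has $\rH_{-1}=\mbZ$.
Order-preserving maps $f,g$ with $f\leq g$ are homotopic.
If $P$ is a bounded poset, $P^\circ$ denotes $P$ without its least and greatest element.
By \cite[Theorem 5.1(d)]{Wal}, there is an equivalence
\begin{equation}\label{eq_walker}
(P_1\times\dots\times P_k)^\circ\simeq\Sigma^{k-1}(P_1^\circ*\dots*P_k^\circ),
\end{equation}
which is natural for inclusions of subposets containing both bounds.

\subsection{Frames and apartments}
Let $\mcO$ be a Dedekind domain with fraction field $K$ and class group $\Cl$, written additively.
All modules are finitely generated and projective.
For $X\subseteq M$, we write $\gen X$ for the smallest summand of $M$ containing $X$.
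A \emph{line} is a summand of rank one.
The Steinitz class $[M]\in\Cl$ is additive in short exact sequences, and together with the rank it determines $M$ up to isomorphism.
In particular, a module of rank at least two contains lines of every class.

A \emph{frame} of a rank $n$ module $M$ is a tuple $\tau=(L_1,\dots,L_n)$ of lines that span $M\otimes K$.
It is \emph{integral} if $M=L_1\oplus\dots\oplus L_n$.
The Tits building $T(M)$ is the poset of proper non-zero summands of $M$.
By the Solomon--Tits theorem, it is $(n-3)$-connected, and $\St(M)=\rH_{n-2}(T(M))$ is generated by the apartment classes
\[
[\tau]=\sum_{\sigma\in S_n}\sgn(\sigma)\,\bigl(\gen{L_{\sigma(1)}}\subset\gen{L_{\sigma(1)},L_{\sigma(2)}}\subset\cdots\bigr).
\]
We regard $\St(M)$ as a subgroup of the free abelian group on complete flags of summands.

If $M=M'\oplus M''$, concatenation of frames defines the product $\St(M')\otimes\St(M'')\to\St(M)$ of the Steinberg monoid.
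Let $\Dec(M)\subseteq\St(M)$ be spanned by all products with $M',M''\neq 0$.
The monoid is \emph{generated in bounded rank} if $\St(M)=\Dec(M)$ whenever $\rk M$ is large enough.

\subsection{The first homology of the common basis complex}
A \emph{partial decomposition} of $M$ is a set of non-zero summands whose sum is direct and is a summand of $M$.
It is \emph{full} if this sum is $M$.
Write $d\leq d'$ if every part of $d$ lies in a part of $d'$.
This gives a bounded poset $\widehat{\PD}(M)$ with bounds $\emptyset$ and $\{M\}$, and we put $\PD(M)=\widehat{\PD}(M)^\circ$.

\begin{lemma}\label{lem_nerve}
The complexes $\CB(M)$ and $\PD(M)$ are homotopy equivalent, and the induced isomorphism in homology is $\GL(M)$-equivariant.
\end{lemma}
\begin{proof}
For an integral frame $\tau$, let $\Lambda_\tau$ be the Boolean lattice of sums of lines of $\tau$.
Let $\CB_\tau$ be the simplex on $\Lambda_\tau^\circ$, and let $\PD_\tau$ consist of the elements of $\PD(M)$ with all parts in $\Lambda_\tau$.
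The $\CB_\tau$ cover $\CB(M)$.
The $\PD_\tau$ cover the order complex of $\PD(M)$: given a chain, choose complements successively, starting from its largest element, and then split all pieces into lines.

Fix finitely many integral frames and let $\Lambda$ be the intersection of their lattices.
It is closed under sums and intersections.
If $\Lambda=\{0,M\}$, the corresponding intersections in both covers are empty.
Otherwise, the intersection of the $\CB_\tau$ is a simplex.
In this case, choose a minimal non-zero $A\in\Lambda$.
Every element of $\Lambda$ contains $A$ or meets it trivially.
For $d$ in the intersection of the $\PD_\tau$, put $r(d)=d$ if some part of $d$ contains $A$, and $r(d)=d\cup\{A\}$ otherwise.
Then $r$ is order-preserving and $d\leq r(d)\geq\{A\}$, so this intersection is contractible too.

The two covers therefore have the same nerve, and the nerve theorem \cite[Theorem 10.6]{Bjo} applies to both.
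Equivariance follows from the naturality of the Mayer--Vietoris spectral sequence.
\end{proof}

\begin{proposition}\label{prop_first_homology}
Let $M$ have rank $n\geq 2$.
Then $\CB(M)$ is $(n-3)$-connected, and there is a $\GL(M)$-equivariant isomorphism
\[
\rH_{n-2}(\CB(M))\cong\St(M)/\Dec(M).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem_nerve}, we may work with $\PD(M)$.
We embed $T(M)$ in $\PD(M)$ by $W\mapsto\{W\}$.
We show by induction on $n\geq 1$ that $\PD(M)$ is $(n-3)$-connected and that this embedding induces a surjection on $\rH_{n-2}$ with kernel $\Dec(M)$.
For $n=1$, both posets are empty.

Let $n\geq 2$.
Sending a partial decomposition to the sum of its parts deformation retracts the subposet of non-full elements onto $T(M)$.
We now add the full decompositions $d=\{M_1,\dots,M_k\}$ in order of decreasing $k\geq 2$.
Those with the same $k$ are incomparable, and every element above $d$ is full with fewer parts.
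So adding $d$ attaches a cone along
\[
\PD(M)_{<d}\cong\bigl(\widehat{\PD}(M_1)\times\dots\times\widehat{\PD}(M_k)\bigr)^\circ .
\]
By induction and \eqref{eq_walker}, this poset is $(n-3)$-connected.
By the K\"unneth formula, its $\rH_{n-2}$ is generated by the image of $\St(M_1)\otimes\dots\otimes\St(M_k)$.
This image comes from the subposet of tuples of summands $W_i\subseteq M_i$, all of whose elements are non-full.
The retraction sends such a tuple to $W_1\oplus\dots\oplus W_k$, so it sends a tensor product of apartment classes to their product in $\St(M)$, up to sign.

Attaching the cones thus preserves $(n-3)$-connectivity, and its effect on $\rH_{n-2}$ is to divide $\St(M)$ by all products.
\end{proof}

\subsection{Primitive functionals}
Fix a field $\mbF$.

\begin{definition}
A \emph{functional of rank $a\geq 1$} is a family $f$ of homomorphisms $\St(M)\to\mbF$, one for each module $M$ of rank $a$, that is invariant under isomorphisms of modules.
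We let it be zero on modules of any other rank.
It is \emph{primitive} if it vanishes on $\Dec(M)$ for all $M$.
\end{definition}

Every functional of rank one is primitive.
By Proposition \ref{prop_first_homology}, a primitive functional of rank $n\geq 2$ defines a homomorphism $I(M)\to\mbF$ for each $M$ of rank $n$.

Let $W$ be a summand of $M$.
A complete flag through $W$ is the same as a complete flag in $W$ together with one in $M/W$.
Retaining only the flags through $W$ sends $[L_1,\dots,L_n]$ to zero unless $W$ is spanned by some of the $L_i$, and then to a tensor product of two apartment classes, up to sign.
So we obtain a map $\Delta_W\colon\St(M)\to\St(W)\otimes\St(M/W)$.
We define the product of functionals by
\[
f*g=\sum_W (f\otimes g)\circ\Delta_W .
\]
The sum is finite on each element of $\St(M)$, and the product is associative.

Explicitly, let $f_j$ have rank $a_j$ and let $\tau=(L_1,\dots,L_n)$ be a frame with $n=a_1+\dots+a_k$.
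Then
\begin{equation}\label{eq_word}
(f_1*\dots*f_k)[\tau]=\sum_{(I_1,\dots,I_k)}\pm\prod_{j=1}^k f_j[\tau_j].
\end{equation}
Here, the sum runs over the ordered partitions of $\{1,\dots,n\}$ with $|I_j|=a_j$.
The sign is that of the permutation listing $I_1,\dots,I_k$, each in increasing order.
With $W_j=\gen{L_i: i\in I_1\cup\dots\cup I_j}$, the frame $\tau_j$ of $W_j/W_{j-1}$ is spanned by the images of the $L_i$ with $i\in I_j$.

\begin{lemma}\label{lem_shuffle}
Let $f$ and $g$ be primitive functionals of ranks $a$ and $b$.
\begin{enumerate}
\item The commutator $[f,g]=f*g-(-1)^{ab}g*f$ is primitive.
\item If $a$ is odd, then $f*f$ is primitive.
\item If $\mbF$ has characteristic $p>0$, and $a$ is even or $p=2$, then $f^{*p}$ is primitive.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_k$ be primitive, of ranks $a_1,\dots,a_k$.
Let $M=M'\oplus M''$ with both summands non-zero, and let $\tau$ be the concatenation of frames $\tau'$ of $M'$ and $\tau''$ of $M''$.
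In \eqref{eq_word}, each $W_j$ is the direct sum of its intersections with $M'$ and $M''$.
So if $I_j$ involves lines from both $\tau'$ and $\tau''$, then $[\tau_j]$ is a product and the term vanishes.
The other partitions are the shuffles of an ordered partition of $\tau'$ with one of $\tau''$, and their subquotients are isomorphic to the corresponding subquotients of $M'$ and $M''$.
Hence
\[
(f_1*\dots*f_k)[\tau]=\sum_{\emptyset\neq J\subsetneq\{1,\dots,k\}}\varepsilon(J)\,f_J[\tau']\,f_{J^c}[\tau''].
\]
Here, $f_J$ is the ordered product of the $f_j$ with $j\in J$, and $\varepsilon(J)$ is the product of the signs $(-1)^{a_ia_j}$ over all $i<j$ with $i\notin J$ and $j\in J$.

For $k=2$, this reads
\[
(f*g)[\tau]=f[\tau']\,g[\tau'']+(-1)^{ab}g[\tau']\,f[\tau''],
\]
which gives (1) and (2).
In (3), all signs equal $1$ in $\mbF$.
The term $f^{*j}[\tau']\,f^{*(p-j)}[\tau'']$ with $0<j<p$ then occurs $\binom pj$ times, so the sum is zero.
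\end{proof}

Recall that a word in an ordered alphabet is a \emph{Lyndon word} if it is lexicographically smaller than all its non-trivial rotations.
Each rotation class of words that are not proper powers contains exactly one Lyndon word.
A non-decreasing word that uses at least two different letters is a Lyndon word.

\begin{lemma}\label{lem_lyndon}
Consider an ordered alphabet of primitive functionals and a module $M$ of rank $n\geq 2$.
Let $\mathcal W$ be a set of words of total rank $n$ that is closed under permuting letters.
Suppose that the corresponding products are linearly independent on $\St(M)$.
Then $\dim_\mbF I(M)\otimes\mbF$ is at least the number of Lyndon words in $\mathcal W$.
\end{lemma}
\begin{proof}
This is the usual triangularity argument \cite[Theorem 5.1]{Reu}.
Every Lyndon word $w$ of length at least two is a concatenation $uv$ of Lyndon words.
Fix such factorisations and define $P_w=[P_u,P_v]$, starting with $P_w=w$ for letters.
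By Lemma \ref{lem_shuffle}, each $P_w$ is primitive.
Since $uv<vu$, induction shows that $P_w$ equals $w$ plus a linear combination of lexicographically larger rearrangements of $w$.
So the $P_w$ for Lyndon words $w\in\mathcal W$ are linearly independent on $\St(M)$.
\end{proof}

\section{Proof of the main theorems}

We begin with the functionals that come from the class group.
For $c\in\Cl$, let $x_c$ be the functional of rank one with $x_c[L]=1$ if the module $L$ has class $c$, and $x_c[L]=0$ otherwise.

\begin{lemma}\label{lem_class_words}
Let $M$ have rank $n$, and let $c_1,\dots,c_n\in\Cl\setminus\{0\}$ have sum $[M]$.
Then $M$ has a frame $\tau$ such that for all $c'_1,\dots,c'_n\in\Cl\setminus\{0\}$,
\[
(x_{c'_1}*\dots*x_{c'_n})[\tau]=
\begin{cases}
1&\text{if } c'_i=c_i \text{ for all } i,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
The case $n=1$ is clear, so let $n\geq 2$.
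Choose a line $L_1\subset M$ of class $c_1$.
Then $M/L_1$ has class $c_2+\dots+c_n$.
Let $(\bar L_2,\dots,\bar L_n)$ be a frame of $M/L_1$ as given by induction.
The preimage of $\bar L_j$ in $M$ is a summand of rank two, so it contains a line $L_j$ of class $0$.
As $c_1\neq 0$, we have $L_j\neq L_1$, and so the image of $L_j$ spans $\bar L_j$.

Thus $\tau=(L_1,\dots,L_n)$ is a frame of $M$ in which only $L_1$ has non-zero class.
In \eqref{eq_word}, only partitions with $I_1=\{1\}$ contribute.
The value is therefore $x_{c'_1}[L_1]\cdot(x_{c'_2}*\dots*x_{c'_n})[\bar L_2,\dots,\bar L_n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_class_group}]
For (1), take $\mbF=\mbF_p$ and an ideal $J$ of class $c\neq 0$.
By Lemma \ref{lem_shuffle}, the functional $x_c*x_c$ is primitive, and hence so is $(x_c*x_c)^{*p^e}=x_c^{*n}$.
By Lemma \ref{lem_class_words}, it is non-zero on $\St(J^{\oplus n})$.
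Tensoring with $J$ identifies $\CB(\mcO^n)$ with $\CB(J^{\oplus n})$, compatibly with the group actions.
So $I(\mcO^n)\otimes\mbF_p\neq 0$.

For (2), take $\mbF=\mbQ$.
Let $\mathcal W$ be the set of words of length $n$ in $\Cl\setminus\{0\}$ with sum $[M]$.
By Lemmas \ref{lem_class_words} and \ref{lem_lyndon}, it suffices to count the Lyndon words in $\mathcal W$.
Choose non-zero classes $c_1,\dots,c_{n-2}$ with $c_1\neq c_2$, and let $t=[M]-c_1-\dots-c_{n-2}$.
Since $h\geq 3$, we can pick $c_{n-1}\notin\{0,t\}$ and put $c_n=t-c_{n-1}\neq 0$.
Sorting these letters gives a Lyndon word in $\mathcal W$.

If $h$ is finite, orthogonality of characters gives
\[
|\mathcal W|=\frac1h\sum_{\chi}\overline{\chi([M])}\Bigl(\sum_{c\neq 0}\chi(c)\Bigr)^n\geq\frac{(h-1)^n}{h}-1,
\]
because the inner sum is $-1$ for every non-trivial $\chi$.
At most $n(h-1)^{n/2}$ of these words are proper powers, and the others fall into rotation classes of size $n$.
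The stated bound follows.
\end{proof}

We turn to Theorem \ref{thm_pid}.
Until the end of its proof, let $\mcO=\mcO_d$ with $d\in\{-43,-67,-163\}$, and let $\mbF=\mbF_2$.
All modules are now free, and we specify lines by generators.
Write $x$ for the functional of rank one with value $1$.
In rank two, we have $[L,L']=(L)-(L')$, and we use this notation also when $L=L'$.

\begin{lemma}\label{lem_f}
There is a non-zero primitive functional $f$ of rank two.
\end{lemma}
\begin{proof}
Let $\Lambda=H_0(\SL_2(\mcO);\St(\mcO^2))$.
The group $\SL_2(\mcO)$ is finitely generated and acts transitively on lines, so $\Lambda$ is finitely generated.
Borel--Serre duality \cite{BS} gives $\Lambda\otimes\mbQ\cong H^2(\SL_2(\mcO);\mbQ)$.
For the three values of $d$, this group is non-zero by Vogtmann's computation \cite{Vog}; see also \cite{MPWY}.
Hence $\Lambda\otimes\mbF_2\neq 0$.
As $\GL_2(\mcO)/\SL_2(\mcO)$ has order two, its coinvariants on $\Lambda\otimes\mbF_2$ are non-zero as well.
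This gives a non-zero functional $f$.

By invariance, $f$ takes a single value $t$ on all integral frames.
The relation $[e_1,e_2]=[e_1,e_1+e_2]+[e_1+e_2,e_2]$ shows that $t=0$.
So $f$ is primitive.
\end{proof}

By Lemma \ref{lem_shuffle}, the functional $g=x*f+f*x$ of rank three is primitive.
We need to detect it on a frame of a special form.
Call a frame \emph{minimal} if for every maximal ideal $\mfp$, each proper subset of its generators is linearly independent modulo $\mfp$.
Every frame of rank two is minimal.

\begin{lemma}\label{lem_g}
There is a minimal frame $\tau$ of $\mcO^3$ with $g[\tau]=1$.
\end{lemma}
\begin{proof}
For coprime $b,m\in\mcO$, put $\varphi(b,m)=f[(1,0),(b,m)]$.
Every frame of rank two is isomorphic to one of this form, so $\varphi\neq 0$.
Invariance under diagonal matrices shows that $\varphi$ is unchanged when either argument is multiplied by a unit.
For $t\in\mcO$, we claim that
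\begin{equation}\label{eq_mennicke}
\varphi(0,1)=0,\qquad\varphi(b+tm,m)=\varphi(b,m)=\varphi(b,m+tb).
\end{equation}
The first equation holds because $f$ is primitive, and the second by invariance under upper unitriangular matrices.
For the third, a lower unitriangular matrix gives $\varphi(b,m)=f[(1,t),(b,m+tb)]$.
Moreover, $f[(1,0),(1,t)]=0$, as both of these lines form an integral frame with $(0,1)$.

Now let $m\neq 0$, and let $b$ and $c$ be coprime to $m$.
Consider the frame $\tau=(e_1,e_2,v)$ with $v=(-bc,b,m)$.
Any two of its vectors span a summand.
So $\tau$ is minimal and $(f*x)[\tau]=0$.
The value $(x*f)[\tau]$ is a sum of three terms, one for the quotient by each line.
The quotients by $e_1$ and $e_2$ contribute $\varphi(b,m)$ and $\varphi(bc,m)$.
In $\mcO^3/\mcO v$, choose a basis such that $\bar e_1=(1,0)$, and write $\bar e_2=(c',m')$.
The quotient by $\bar e_1$ and $\bar e_2$ is $\mcO/m$, so $m'$ is a unit multiple of $m$.
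The relation $-bc\,\bar e_1+b\,\bar e_2+m\,\bar e_3=0$ gives $c'\equiv c \pmod m$.
The third term is therefore $\varphi(c,m)$, and
\[
g[\tau]=\varphi(b,m)+\varphi(c,m)+\varphi(bc,m).
\]

Suppose that $g$ vanishes on all these frames.
Then $\varphi(bc,m)=\varphi(b,m)+\varphi(c,m)$ for all $b,c$ coprime to $m$; for $m=0$, all three terms are zero.
Together with \eqref{eq_mennicke}, this says that $\varphi$ is a Mennicke symbol for the unit ideal of $\mcO$.
By Bass--Milnor--Serre \cite[Theorem 3.6]{BMS}, every Mennicke symbol for the unit ideal of the ring of integers of a number field is trivial.
This contradicts $\varphi\neq 0$.
\end{proof}

\begin{lemma}\label{lem_pid_words}
Let $w=f_1*\dots*f_k$ be a word in the letters $f$ and $g$, of total rank $n$.
Then there is a frame of $\mcO^n$ on which $w$ takes the value $1$ and all other words in $f$ and $g$ vanish.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem_f} and \ref{lem_g}, there are free modules $P_i$ of rank two or three with minimal frames $\tau_i$ such that $f_i[\tau_i]=1$.
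We treat $\tau_i$ as a set of generators of its lines.
Call $\mfp$ \emph{bad for $i$} if $\tau_i$ is linearly dependent modulo $\mfp$.
There are finitely many such primes.
By minimality, at each of them there is a relation $\sum_{v\in\tau_i}r_v v\equiv 0$ that is unique up to scalars.

For $i\geq 2$, we choose vectors $\lambda(v)\in P_{i-1}$ for $v\in\tau_i$ with the following property.
For each $\mfp$ that is bad for $i$, the vector
\[
\delta_{i,\mfp}=\sum_{v\in\tau_i}r_v\lambda(v)\ \in\ P_{i-1}/\mfp P_{i-1}
\]
is not a multiple of the reduction of any element of $\tau_{i-1}$.
This is possible modulo each $\mfp$, because over any field, a vector space of dimension $a\geq 2$ has more than $a$ lines.
The Chinese remainder theorem then gives a global choice.
For $v\in\tau_1$, set $\lambda(v)=0$.

Let $M=P_1\oplus\dots\oplus P_k$.
The vectors $\tilde v=v+\lambda(v)$ form a frame $\tau$ of $M$.
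We say that $\tilde v$ has \emph{level} $i$ if $v\in\tau_i$.

\emph{Claim.} If $S\subseteq\tau$ has two or three elements and $S\neq\tau_1$, then $[S]\in\Dec(\gen S)$.

Let $i$ be the highest level in $S$.
Write $S=S'\sqcup S_i$, where $S_i$ consists of the vectors of level $i$.
If $i=1$, then $S$ is a proper subset of the minimal frame $\tau_1$, so it is an integral frame of $\gen S$.
Let $i\geq 2$.
We show that $S_i$ is linearly independent in $M/\gen{S'}$ modulo every $\mfp$.
This implies $\gen S=\gen{S'}\oplus\bigoplus_{\tilde v\in S_i}\mcO\tilde v$, which proves the claim.

We have $\gen{S'}\subseteq P_1\oplus\dots\oplus P_{i-1}$.
If $S_i$ omits a vector of level $i$, or if $\mfp$ is not bad for $i$, independence follows by projecting to $P_i$.
In the remaining case, $S'$ has at most one element.
Projecting to $P_i$ shows that a linear dependence would put $\sum_v r_v\tilde v=\delta_{i,\mfp}$ in the span of $S'$ modulo $\mfp$.
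But the $P_{i-1}$-component of a vector of level less than $i$ is either zero or an element of $\tau_{i-1}$.
This contradicts the choice of $\delta_{i,\mfp}$, and the claim follows.

Now evaluate a word $f'_1*\dots*f'_l$ of total rank $n$ on $[\tau]$ using \eqref{eq_word}.
Since $f'_1$ is primitive, the claim shows that only partitions whose first part is $\tau_1$ contribute.
The two letters have different ranks, so the value is zero unless $f'_1=f_1$.
If $f'_1=f_1$, it equals the value of $f'_2*\dots*f'_l$ on the image of the remaining vectors in $M/P_1$.
This image is the frame that our construction assigns to $f_2*\dots*f_k$.
The lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pid}]
By Lemma \ref{lem_pid_words}, the words in $f$ and $g$ of total rank $n$ are linearly independent on $\St(\mcO^n)$.
In particular, the primitive functionals $f$, $g$, $f*f$ and $g*g$ are non-zero.
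This settles $n=2,3,4,6$.
Every other $n\geq 2$ can be written as $2i+3j$ with $i,j\geq 1$.
Ordering the letters by $f<g$, the word $f^{*i}*g^{*j}$ is a Lyndon word, and Lemma \ref{lem_lyndon} applies.

The number $a_n$ of words of total rank $n$ satisfies $a_n=a_{n-2}+a_{n-3}$, so it is bounded above and below by positive multiples of $\rho^n$ for $n\geq 2$.
Only $O(n\rho^{n/2})$ of these words are proper powers, and each rotation class has at most $n$ elements.
Lemma \ref{lem_lyndon} now gives the lower bound for large $n$, and we can adjust $c$ to cover the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorems \ref{thm_class_group} and \ref{thm_pid}, we have $I(\mcO^n)\neq 0$ whenever $n\geq 2$ is a power of two.
For these $n$, the group $\rH_{n-2}(\CB(\mcO^n))$ is non-zero.
Both assertions now follow from Proposition \ref{prop_first_homology}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_euclid}]
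If $\mcO$ is Euclidean, then Steinberg modules are generated by the classes of integral frames \cite{AR}, which gives (2).
Proposition \ref{prop_first_homology} and the Hurewicz theorem show that (2) implies (3).

Assume (3).
By Theorem \ref{thm_main}, the ring $\mcO$ is a PID other than $\mcO_{-43}$, $\mcO_{-67}$ and $\mcO_{-163}$.
If it has infinitely many units, it is Euclidean under the generalised Riemann hypothesis by Weinberger \cite{Wei}.
Otherwise, it is $\mbZ$ or imaginary quadratic.
As $\mcO\neq\mcO_{-19}$, the solution of the class number one problem \cite{Sta} leaves $\mbZ$ and $\mcO_d$ for $d\in\{-1,-2,-3,-7,-11\}$.
All of these are Euclidean.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} A.~Ash, J.~Miller and P.~Patzt, \emph{Hopf algebras, Steinberg modules, and the unstable cohomology of $SL_n(\mbZ)$ and $GL_n(\mbZ)$}, arXiv:2404.13776.

\bibitem{AR} A.~Ash and L.~Rudolph, \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. 55 (1979).

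\bibitem{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ ($n\geq3$) and $Sp_{2n}$ ($n\geq 2$)}, Publ. Math. IH\'ES 33 (1967).

\bibitem{Bjo} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).

\bibitem{BCGP} F.~Brown, M.~Chan, S.~Galatius and S.~Payne, \emph{Hopf algebras in the cohomology of $\mathcal A_g$, $GL_n(\mbZ)$, and $SL_n(\mbZ)$}, arXiv:2405.11528.

\bibitem{BMP} B.~Br\"uck, J.~Miller and K.~I.~Piterman, \emph{Counterexamples to Rognes' connectivity conjecture}, arXiv:2612.16744.

\bibitem{BPW} B.~Br\"uck, K.~I.~Piterman and V.~Welker, \emph{The common basis complex and the poset of partial decompositions}, Int. Math. Res. Not. (2024).

\bibitem{CFP} T.~Church, B.~Farb and A.~Putman, \emph{Integrality in the Steinberg module and the top-dimensional cohomology of $SL_n\mcO_K$}, Amer. J. Math. 141 (2019).

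\bibitem{MNP} J.~Miller, R.~Nagpal and P.~Patzt, \emph{Stability in the high-dimensional cohomology of congruence subgroups}, Compos. Math. 156 (2020).

\bibitem{MPW} J.~Miller, P.~Patzt and J.~C.~H.~Wilson, \emph{On rank filtrations of algebraic $K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem{MPWY} J.~Miller, P.~Patzt, J.~C.~H.~Wilson and D.~Yasaki, \emph{Non-integrality of some Steinberg modules}, J. Topol. 13 (2020).

\bibitem{Reu} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Rog} J.~Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology 31 (1992).

\bibitem{Sta} H.~M.~Stark, \emph{A complete determination of the complex quadratic fields of class-number one}, Michigan Math. J. 14 (1967).

\bibitem{Vog} K.~Vogtmann, \emph{Rational homology of Bianchi groups}, Math. Ann. 272 (1985).

\bibitem{Wal} J.~W.~Walker, \emph{Canonical homeomorphisms of posets}, European J. Combin. 9 (1988).

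\bibitem{Wei} P.~J.~Weinberger, \emph{On Euclidean rings of algebraic integers}, in: Analytic Number Theory, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., 1973.

\end{thebibliography}

\end{document}
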